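# A short proof of Krein's criterion for convergence to the first two Wiener chaoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krein characterized the sequences in a finite sum of Wiener chaoses that converge in law to a given quadratic polynomial of Gaussian variables. We give a short proof of the full theorem. One Taylor identity gives sufficiency and the algebraic part of necessity. We finish the proof of necessity by restricting to random circles in Gaussian space, which reduces it to a change of variables in one dimension. Neither the Nourdin–Poly total variation theorem nor the Carbery–Wright inequality is used.

## 1. Introduction

### The theorem

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $H$. Brownian motion is the case where $H$ is $L^2$ of an interval. Let $\mathcal P_p$ be the sum of the Wiener chaoses of orders $0,\dots,p$, with the $L^2$ norm. It is the closure of the polynomials of degree at most $p$ in finitely many variables $W(h)$.

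Write $D$ for the Malliavin derivative, $L$ for the Ornstein–Uhlenbeck generator, $L^{-1}$ for its pseudo-inverse, and $\kappa_r$ for the $r$-th cumulant. For $F\in\mathcal P_p$ put
$$
\Gamma_0(F)=F,\qquad \Gamma_{r+1}(F)=\langle DF,-DL^{-1}\Gamma_r(F)\rangle_H,\qquad M_r(F)=\Gamma_r(F)-\mathbb E\,\Gamma_r(F).
$$

The target is
$$
X=aN+\sum_{j=1}^{k_1}b_j(\xi_j^2-1)+\sum_{j=1}^{k_2}\big[c_j(\eta_j^2-1)+d_j\eta_j\big].
$$
Here $N,\xi_j,\eta_j$ are independent standard normal variables, $a$ is real, $b_j,c_j,d_j$ are non-zero reals (not necessarily distinct), and at least one of $a,k_1,k_2$ is non-zero. Define
$$
P(x)=x^{1+\mathbf 1_{a\ne0}}\prod_{j=1}^{k_1}(x-b_j)\prod_{j=1}^{k_2}(x-c_j)^2,
\qquad
\Delta(F)=\sum_{r=1}^{\deg P}\frac{P^{(r)}(0)}{r!\,2^{r-1}}\,M_{r-1}(F).
$$

**Theorem** (Krein [9, Theorem 1.1]). *Fix $p$ and let $F_n\in\mathcal P_p$. As $n\to\infty$, the following are equivalent.*

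**(a)** *Both of these conditions hold:*

- (a1) $\kappa_r(F_n)\to\kappa_r(X)$ for $r=1,\dots,\deg P$;
- (a2) $\mathbb E\,\big|\mathbb E[\Delta(F_n)\mid F_n]\big|\to0$.

**(b)** *$F_n\to X$ in law.*

Krein also assumes that the $F_n$ are centered and non-zero. We do not need this.

### Previous work

Criteria in terms of Malliavin derivatives were found by Nualart and Ortiz-Latorre [14] for normal targets, and by Nourdin and Peccati [10] for Gamma targets. Azmoodeh, Peccati and Poly [3] treated $a=k_2=0$ with distinct $b_j$, assuming the $L^2$ version of (a2) for sufficiency. Arras, Azmoodeh, Poly and Swan [1] and Arras, Mijoule, Poly and Swan [2] developed a Fourier approach to second-chaos targets. It yields Stein operators and quantitative sufficient conditions.

To my knowledge, Krein's proof is the only one of the full theorem. It has three substantial parts.

1. For sufficiency, subsequential limits are shown to satisfy a differential equation. This is matched with the equation of the target by a long comparison of coefficients, carried out in an appendix.
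2. For necessity, $\Delta(X)=0$ is proved by computing iterated contractions of kernels.
3. The necessity argument of [3] is then invoked. It rests on the theorem of Nourdin and Poly [13] that, in $\mathcal P_p$, convergence in law to a non-constant limit implies convergence in total variation.

The proof in [13] combines the Carbery–Wright inequality [4], a regularized Malliavin integration by parts, and smoothing. Recent quantitative refinements use the same ingredients [8].

### What is new

The contribution is the proof, which replaces all three parts.

Parts 1 and 2 are replaced by a degree count. The polynomial produced by integration by parts is a Taylor polynomial, and a polynomial of degree at most $m$ is its own Taylor polynomial of order $m$. No cumulant, kernel or $\Gamma$-operator of $X$ is computed.

Part 3 is replaced by Proposition 3, which is proved here in full. Restriction to a circle turns the problem into a finite-dimensional one, where compactness suffices. The only non-degeneracy needed is that two independent copies of $X$ differ almost surely.

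Several devices are borrowed. The iterated integration by parts is standard [3, 11]. Dividing by the characteristic function of the target is the Stein–Tikhomirov method, as in [2]. Kane [7] restricted Gaussian polynomials to random circles to bound noise sensitivity. Studying a law along one-dimensional fibres is the idea of the fibering method of Davydov and Lifshits [6]. Lemma 2 is an elementary statement of a classical type; see [5] for quantitative relatives.

### Facts used

Besides general probability theory, we use three textbook facts [12, Chapter 2]. Let $U\in\mathcal P_p$ and $V\in\mathcal P_s$.

**(F1) Hypercontractivity.** $\|U\|_\alpha\le C_{p,\alpha}\|U\|_2$ for $2\le\alpha<\infty$.

**(F2) Integration by parts.** If $g:\mathbb R\to\mathbb C$ is $C^1$ with bounded derivative, then
$$
\mathbb E[g(U)(V-\mathbb EV)]=\mathbb E\big[g'(U)\langle DU,-DL^{-1}V\rangle_H\big].
$$

**(F3) Boundedness.** The bilinear map $(U,V)\mapsto\langle DU,-DL^{-1}V\rangle_H$ is bounded from $\mathcal P_p\times\mathcal P_s$ to $\mathcal P_{p+s}$.

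Fact (F3) follows from $2\langle DU,DV\rangle_H=L(UV)-ULV-VLU$. Indeed, multiplication is bounded by (F1), and $L,L^{-1}$ are bounded on each $\mathcal P_p$.

## 2. The identity

Throughout, $z=it$ is purely imaginary. Put $\varphi_F(z)=\mathbb E\,e^{zF}$, so that its derivative in $z$ is $\varphi_F'(z)=\mathbb E[Fe^{zF}]$. Let $m=\deg P-1$ and
$$
Q(z)=(2z)^{m+1}P\Big(\frac1{2z}\Big)=\prod_{j=1}^{k_1}(1-2b_jz)\prod_{j=1}^{k_2}(1-2c_jz)^2=\sum_{j=0}^m q_jz^j .
$$
Then $m=\deg Q+\mathbf 1_{a\neq0}$, and $Q$ has no zero on the imaginary axis. Since $q_{m+1-r}=2^{m+1-r}P^{(r)}(0)/r!$, the definition of $\Delta$ reads
$$
2^m\Delta(F)=\sum_{r=0}^m q_{m-r}\,M_r(F). \tag{1}
$$

For a random variable $F$ with all moments, let $R_F$ be the Taylor polynomial of order $m$ at $0$ of $Q\,\varphi_F'/\varphi_F$. By the definition of cumulants,
$$
R_F(z)=\sum_{j,l\ge0,\ j+l\le m}q_j\,\frac{\kappa_{l+1}(F)}{l!}\,z^{j+l}. \tag{2}
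$$
Only the cumulants of orders $1,\dots,\deg P$ appear here.

**Lemma 1.** *The function $\varphi_X$ has no zero on the imaginary axis, and $Q\varphi_X'=R_X\varphi_X$. Moreover, for every $F\in\mathcal P_p$,*
$$
Q\varphi_F'-R_F\varphi_F=(2z)^m\,\mathbb E\big[e^{zF}\Delta(F)\big]. \tag{3}
$$

*Proof.* For all real $c,d$, a Gaussian integral gives
$$
\mathbb E\,e^{z(c(N^2-1)+dN)}=(1-2cz)^{-1/2}\exp\Big(-cz+\frac{d^2z^2}{2(1-2cz)}\Big).
$$
The function $\varphi_X$ is a product of such factors. So it does not vanish, and
$$
\frac{\varphi_X'}{\varphi_X}=a^2z+\sum_{j=1}^{k_1}\frac{2b_j^2z}{1-2b_jz}+\sum_{j=1}^{k_2}\Big[\frac{2c_j^2z}{1-2c_jz}+\frac{d_j^2z(1-c_jz)}{(1-2c_jz)^2}\Big]. \tag{4}
$$
In each fraction on the right, the denominator divides $Q$ and has the same degree as the numerator. Hence $Q\varphi_X'/\varphi_X$ is a polynomial of degree at most $\deg Q+\mathbf 1_{a\ne0}=m$. It therefore equals its Taylor polynomial $R_X$.

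Now let $F\in\mathcal P_p$, and write $M_r=M_r(F)$ and $\gamma_r=\mathbb E\,\Gamma_r(F)$. We have $\mathbb E[e^{zF}M_0]=\varphi_F'-\gamma_0\varphi_F$. By (F2),
$$
\mathbb E[e^{zF}M_r]=z\,\mathbb E[e^{zF}\Gamma_{r+1}(F)]=z\gamma_{r+1}\varphi_F+z\,\mathbb E[e^{zF}M_{r+1}].
$$
By induction on $r$,
$$
z^r\,\mathbb E[e^{zF}M_r]=\varphi_F'-\varphi_F\sum_{l=0}^r\gamma_lz^l. \tag{5}
$$
The left side is $o(|z|^r)$ as $z\to0$, because $\mathbb EM_r=0$. So the $\gamma_l$ are the Taylor coefficients of $\varphi_F'/\varphi_F$. This recovers the formula $\gamma_l=\kappa_{l+1}(F)/l!$ of [11].

Multiply (5) by $q_{m-r}z^{m-r}$ and sum over $r=0,\dots,m$. By (1) and (2), the result is (3). ∎

## 3. Proof that (a) implies (b)

By Lemma 1,
$$
Q\varphi_X\cdot\Big(\frac{\varphi_{F_n}}{\varphi_X}\Big)'
=Q\varphi_{F_n}'-R_X\varphi_{F_n}
=(2z)^m\,\mathbb E\big[e^{zF_n}\Delta(F_n)\big]+(R_{F_n}-R_X)\varphi_{F_n}.
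$$
The modulus of the right side is at most
$$
|2z|^m\,\mathbb E\big|\mathbb E[\Delta(F_n)\mid F_n]\big|+|R_{F_n}(z)-R_X(z)|.
$$
By (a2), (a1) and (2), this tends to $0$ locally uniformly on the imaginary axis.

The function $Q\varphi_X$ is continuous and has no zero there. So $(\varphi_{F_n}/\varphi_X)'\to0$ locally uniformly. The ratio equals $1$ at $0$, hence it tends to $1$ everywhere. Lévy's continuity theorem gives (b). ∎

## 4. From Fourier transforms to conditional expectations

For the converse, identity (3) will give $\mathbb E[e^{itF_n}\Delta(F_n)]\to0$ for $t\neq0$. This section upgrades that to (a2).

Fix an integer $s$. Let $\mathcal T$ be the finite-dimensional space of real trigonometric polynomials of degree at most $s$, with the norm $\|T\|_{\mathcal T}^2=\frac1{2\pi}\int_0^{2\pi}T^2\,d\theta$. For $T,S\in\mathcal T$, define a signed measure on $\mathbb R$ by
$$
\nu_{T,S}(A)=\frac1{2\pi}\int_0^{2\pi}\mathbf 1_A(T(\theta))\,S(\theta)\,d\theta .
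$$
Its total variation norm satisfies $\|\nu_{T,S}\|_{\mathrm{TV}}\le\|S\|_{\mathcal T}$.

**Lemma 2.** *If $(T_n,S_n)\to(T,S)$ in $\mathcal T^2$ and $T$ is not constant, then $\|\nu_{T_n,S_n}-\nu_{T,S}\|_{\mathrm{TV}}\to0$.*

*Proof.* Since $\mathcal T$ has finite dimension, $T_n$, $T_n'$ and $S_n$ converge uniformly. The derivative $T'$ has finitely many zeros in $[0,2\pi]$. Given $\varepsilon>0$, choose finitely many disjoint closed intervals that avoid these zeros and cover all of $[0,2\pi]$ except a set of length at most $\varepsilon$. That set contributes $O(\varepsilon)$ to the norm, uniformly in $n$. So it suffices to treat the contribution of one interval $J$.

For large $n$ we have $|T_n'|\ge\delta>0$ on $J$. By a change of variables, the contribution of $J$ to $\nu_{T_n,S_n}$ has density
$$
\rho_n=\frac{S_n}{2\pi|T_n'|}\circ(T_n|_J)^{-1}\ \text{ on }T_n(J),\qquad \rho_n=0\ \text{ elsewhere}.
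$$
Define $\rho$ in the same way from $(T,S)$.

If $x$ is interior to $T(J)$, then $x\in T_n(J)$ for large $n$, and $(T_n|_J)^{-1}(x)\to(T|_J)^{-1}(x)$. If $x\notin T(J)$, then $\rho_n(x)=0$ for large $n$. Thus $\rho_n\to\rho$ except possibly at the two endpoints of $T(J)$. The $\rho_n$ are uniformly bounded and supported in a fixed bounded set, so $\rho_n\to\rho$ in $L^1(\mathbb R)$. ∎

**Proposition 3.** *Let $(F_n)$ and $(G_n)$ be bounded sequences in $\mathcal P_s$. Suppose that $F_n$ converges in law to a variable $Y$ without atoms, and that $\mathbb E[e^{itF_n}G_n]\to0$ for every real $t\ne0$. Then $\mathbb E\big|\mathbb E[G_n\mid F_n]\big|\to0$.*

*Proof.* Put $\nu_n(A)=\mathbb E[\mathbf 1_A(F_n)G_n]$. This signed measure has density $\mathbb E[G_n\mid F_n=x]$ with respect to the law of $F_n$. Hence
$$
\|\nu_n\|_{\mathrm{TV}}=\mathbb E\big|\mathbb E[G_n\mid F_n]\big|.
$$
It suffices to show that every subsequence has a further subsequence along which this norm tends to $0$.

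*Step 1: restrict to a circle.* Let $\widetilde W$ be an independent copy of $W$, and set
$$
W_\theta=W\cos\theta+\widetilde W\sin\theta .
$$
Each $W_\theta$ has the law of $W$, and $W_0$ and $W_{\pi/2}$ are independent.

For every $F\in\mathcal P_s$ there is a random element $T$ of $\mathcal T$ such that
$$
T(\theta)=F(W_\theta)\ \text{ a.s. for each }\theta,\qquad \mathbb E\|T\|_{\mathcal T}^2=\mathbb EF^2. \tag{6}
$$
If $F$ is a polynomial of degree at most $s$ in finitely many $W(h)$, this follows by expanding $F(W_\theta)$. The linear isometry $F\mapsto T$ then extends to $\mathcal P_s$. The first identity in (6) passes to the limit because evaluation at $\theta$ is continuous on $\mathcal T$.

Let $T_n$ and $S_n$ correspond to $F_n$ and $G_n$. For each $\theta$, the pair $(T_n(\theta),S_n(\theta))$ has the law of $(F_n,G_n)$. By Fubini's theorem,
$$
\nu_n(A)=\mathbb E\,\nu_{T_n,S_n}(A). \tag{7}
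$$

*Step 2: pass to the limit.* By (6), the pairs $(T_n,S_n)$ have bounded second moments, so they are tight in the finite-dimensional space $\mathcal T^2$. Pass to a subsequence that converges in law. Formula (7) depends only on their laws, so by Skorokhod's representation theorem we may assume that $(T_n,S_n)\to(T,S)$ almost surely. By Fatou's lemma, $\mathbb E\|S\|_{\mathcal T}^2<\infty$. Thus $\nu(A)=\mathbb E\,\nu_{T,S}(A)$ defines a finite signed measure.

The variables $T_n(0)$ and $T_n(\pi/2)$ are independent copies of $F_n$. Hence $T(0)$ and $T(\pi/2)$ are independent copies of $Y$. As $Y$ has no atoms, they differ almost surely. So $T$ is almost surely not constant, and Lemma 2 gives
$$
Z_n:=\|\nu_{T_n,S_n}-\nu_{T,S}\|_{\mathrm{TV}}\to0\quad\text{almost surely}.
$$
(The norm is a supremum over a countable family of test functions, so $Z_n$ is measurable.) Since $Z_n\le\|S_n\|_{\mathcal T}+\|S\|_{\mathcal T}$, the $Z_n$ are bounded in $L^2$ and hence uniformly integrable. By (7),
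$$
\|\nu_n-\nu\|_{\mathrm{TV}}\le\mathbb EZ_n\to0 .
$$

*Step 3: identify the limit.* For $t\ne0$,
$$
\int e^{itx}\,\nu(dx)=\lim_n\mathbb E[e^{itF_n}G_n]=0 .
$$
By continuity, the Fourier transform of $\nu$ also vanishes at $t=0$. Hence $\nu=0$. ∎

## 5. Proof that (b) implies (a)

We first bound the moments, by the standard argument. By (F1), there is a constant $C$ with $\|F_n\|_4^2\le C\,\mathbb EF_n^2$. By tightness, there is $K$ with $C\,\mathbb P(|F_n|>K)^{1/2}\le\frac12$ for all $n$. The Cauchy–Schwarz inequality gives
$$
\mathbb EF_n^2\le K^2+\|F_n\|_4^2\,\mathbb P(|F_n|>K)^{1/2}\le K^2+\tfrac12\,\mathbb EF_n^2 .
$$
So $(F_n)$ is bounded in $L^2$, and by (F1) in every $L^\alpha$ with $\alpha<\infty$.

By uniform integrability, all moments of $F_n$ converge to those of $X$. This gives (a1), and hence $R_{F_n}\to R_X$. In the same way, $\varphi_{F_n}\to\varphi_X$ and $\varphi_{F_n}'\to\varphi_X'$ pointwise. Lemma 1 now yields
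$$
(2z)^m\,\mathbb E\big[e^{zF_n}\Delta(F_n)\big]=Q\varphi_{F_n}'-R_{F_n}\varphi_{F_n}\ \longrightarrow\ Q\varphi_X'-R_X\varphi_X=0 .
$$
Thus $\mathbb E[e^{itF_n}\Delta(F_n)]\to0$ for every $t\ne0$.

By (F3), the sequence $\Delta(F_n)$ is bounded in $\mathcal P_{(m+1)p}$. The variable $X$ has no atoms, because one of its independent summands is a non-constant polynomial of a single normal variable. Proposition 3, with $s=(m+1)p$ and $G_n=\Delta(F_n)$, gives (a2). This completes the proof of the theorem. ∎

## 6. Remarks

1. **Repeated coefficients.** The theorem remains true with $P$ replaced by the monic least common multiple of $x^{1+\mathbf 1_{a\neq0}}$, the $x-b_j$ and the $(x-c_j)^2$. Define $m=\deg P-1$ and $Q(z)=(2z)^{m+1}P(1/(2z))$ as before. The denominators in (4) still divide $Q$, we still have $m=\deg Q+\mathbf 1_{a\ne0}$, and $Q$ has no imaginary zero. The proof is unchanged.

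2. **Unbounded order.** Section 3 does not use that $p$ is fixed. So (a) implies (b) even when $F_n\in\mathcal P_{p_n}$ with $p_n\to\infty$.

3. **Total variation.** Take $G_n=1$ in Steps 1 and 2 of Proposition 3, and use the moment bound of Section 5. This shows that, in $\mathcal P_p$, convergence in law to an atomless limit implies convergence in total variation. For such limits, the qualitative conclusion of [13] is therefore a by-product of the argument. Unlike [8, 13], the argument gives no rate.
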